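\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\QR}{QR}

\begin{document}

\title{Letterwise Quasi-Regular Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-regularity of a letter in an infinite sequence is its longest gap divided by its shortest gap. Frisch, Hann-Caruthers and Vahidi Ferdowsi showed that prescribed letter frequencies can be realized with quasi-regularity close to one, provided that all of the frequencies are small. We remove this hypothesis. Every probability distribution $\p$ on a countable alphabet is the density of a sequence in which each letter $\sigma$ has quasi-regularity at most $\min\{3,\,1+Cp_\sigma^{2/3}\}$, where $C$ is an absolute constant. Neither the $3$ nor the exponent $2/3$ can be improved. We also find, up to a logarithmic factor, the price of bounded discrepancy: with discrepancy $D$, the best quasi-regularity that can be guaranteed to very rare letters is $1+D^{-2+o(1)}$.
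\end{abstract}

\maketitle

\section{Introduction}

Fix a probability distribution $\p$ on a countable alphabet $\Sigma$, with $p_\sigma>0$ for every letter $\sigma$. We call $\p$ the density of $s\in\Sigma^\N$, and write $d_s=\p$, when each $\sigma$ occupies $p_\sigma N+o(N)$ of the first $N$ positions. Ideally $\sigma$ would recur every $1/p_\sigma$ steps. This is seldom possible, and we consider two ways of measuring how close a sequence comes.

The first is the \emph{discrepancy}, the supremum over $\sigma$ and $N$ of the difference, in absolute value, between $p_\sigma N$ and the number of $\sigma$'s in the first $N$ positions. Tijdeman \cite{Tij} proved that discrepancy at most $1$ is always attainable.

The second is \emph{quasi-regularity}, which compares the longest and shortest gaps of a letter. It was introduced by Kempe, Schulman and Tamuz \cite{KST}, who obtained ratio $3$ from the golden rotation and showed that $(1/2,1/3,1/6)$ requires ratio $2$. The closest work to ours is that of Frisch, Hann-Caruthers and Vahidi Ferdowsi \cite{FHV}. They proved that ratio $2$ is attainable on every finite alphabet, and that ratio $1+\eps$ is attainable when $\|\p\|_\infty$ is small enough. Their proof of the latter gives the bound $1+O(\|\p\|_\infty^{1/6})$.

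A bound in terms of $\|\p\|_\infty$ loses its force as soon as one letter is frequent. For example, let $p_i=6/(\pi i)^2$ for $i\in\N$. Since $p_1>1/2$, the first letter has ratio at least $2$ in any sequence with this density. But this gives no reason for the rare letters to be irregular. Theorem~\ref{thm:main} shows that every letter can be given a guarantee that depends on its own probability alone; in the example, letter $i$ gets ratio $1+O(i^{-4/3})$. Theorem~\ref{thm:disc} adds control of the discrepancy, and Theorem~\ref{thm:lower} gives the corresponding lower bounds.

\subsection*{Pinwheel Problem}
Here one is given integers $v_i$ and seeks a sequence in which letter $i$ has no gap longer than $v_i$. Kawamura \cite{Kaw} proved that $\sum 1/v_i\le 5/6$ suffices. When all $v_i\ge m$, Fetik \cite{Fet} showed that $\sum 1/v_i\le 1-O((\log m)^3/m)$ suffices. These results allow short gaps and do not prescribe frequencies, so they do not bound quasi-regularity. Theorem~\ref{thm:main} has a two-sided corollary. If $\sum 1/v_i\le 1$ and idle steps are allowed, then there is a schedule in which every gap of every letter $i$ equals $v_i+O(v_i^{1/3})$.

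\subsection*{Gaps and Quasi-Regularity}
A \emph{gap} of $\sigma$ in $s$ is the distance between two consecutive occurrences of $\sigma$.

\begin{definition}
For a letter $\sigma$ occurring infinitely often in $s$, let $\QR(s,\sigma)$ be the supremum of its gaps divided by their minimum. Let $\QR(s)=\sup_\sigma\QR(s,\sigma)$.
\end{definition}

In \cite{FHV} the wait for the first occurrence also enters the numerator. Our results hold under either convention. If $d_s=\p$, then $1/p_\sigma$ lies between the shortest and longest gaps of $\sigma$. Hence $\QR(s,\sigma)\le 1+\eta$ puts every gap within $\eta/p_\sigma$ of $1/p_\sigma$.

Throughout, $C$, $c$ and all implied constants are absolute, and logarithms are natural.

\subsection*{Main Results}
The first theorem needs no assumption on $\p$.

\begin{theorem}\label{thm:main}
For every probability distribution $\p$ on a countable alphabet $\Sigma$ there is $s\in\Sigma^\N$ with $d_s=\p$ and
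\[
\QR(s,\sigma)\le\min\{3,\ 1+Cp_\sigma^{2/3}\}\qquad\text{for all }\sigma\in\Sigma .
\]
\end{theorem}

The second combines the two notions of regularity.

\begin{theorem}\label{thm:disc}
For every probability distribution $\p$ on a countable alphabet $\Sigma$ and every $D\ge C$ there is $s\in\Sigma^\N$ with $d_s=\p$, discrepancy at most $D$, and
\[
\QR(s,\sigma)\le 1+Cp_\sigma^{2/3}+C\Big(\frac{\log D}{D}\Big)^2\qquad\text{for all }\sigma\in\Sigma .
\]
\end{theorem}

In view of \cite{FHV} and \cite{Tij}, one might hope to replace $3$ by $2$ in Theorem~\ref{thm:main}, or to achieve its bound with bounded discrepancy. Both are impossible.

\begin{theorem}\label{thm:lower}
There is $c>0$ such that, for all $\eps>0$ and $D\ge1$, each of the following holds for some distribution $\p$ on a finite alphabet.
\begin{enumerate}
\item If $d_s=\p$ and $\QR(s)<3$, then some $\sigma$ with $p_\sigma<\eps$ has $\QR(s,\sigma)\ge2$.
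\item If $d_s=\p$, then some $\sigma$ with $p_\sigma<\eps$ has $\QR(s,\sigma)\ge1+cp_\sigma^{2/3}$.
\item If $d_s=\p$ and $s$ has discrepancy at most $D$, then some $\sigma$ with $p_\sigma<\eps$ has $\QR(s,\sigma)\ge1+c/D^2$.
\end{enumerate}
\end{theorem}

So Theorem~\ref{thm:main} is optimal except for the value of $C$. By (1), the $3$ could not be lowered even if $Cp_\sigma^{2/3}$ were replaced by any other function tending to zero with $p_\sigma$. Between Theorem~\ref{thm:disc} and (3) there remains a factor $(\log D)^2$, which we have not been able to remove.

\section{Main Techniques and Ideas}

\subsubsection*{Theorems~\ref{thm:main} and~\ref{thm:disc}}
As in \cite{FHV}, we sort the letters into buckets of comparable probability. We place the occurrences on the real line, and then match them to the integers by Hall's theorem, a device also used in \cite{Tij,KST,FHV}.

Consider a bucket with periods near $b$, and allow its gaps a relative error $1/K$. It then has about $K$ distinguishable frequencies, and its counting error can be kept to $O(\sqrt K)$. Equating this with the permitted error $b/K$ gives $K=b^{2/3}$.

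That is not enough for a letterwise bound. A letter of period $\ell$ feels the error of every rarer bucket in windows of length $\ell$, and can afford only $\ell^{1/3}$ in total. We therefore need the error of a bucket in such windows to be $O(b^{1/3}(\ell/b)^\kappa)$ for some $\kappa>1/3$. This is the content of Lemma~\ref{lem:key}, whose proof has three ingredients.

First, we perturb the frequencies so that many arithmetic progressions fit together into a few dense ones. The nested splitting by primes that does this is modelled on the exact covering systems of small multiplicity of Filaseta, Ford, Konyagin, Pomerance and Yu \cite{FFKPY}. Second, we let the phases of the dense progressions drift slowly, and choose the drift by the partial coloring method of Spencer \cite{Spe}, in the form due to Lovett and Meka \cite{LM}. Random phases were used in \cite{KST}, and varying phases were used for the Pinwheel Problem in \cite{Fet}. Third, letters trade progressions when these cross, which restores the exact frequencies without moving any point.

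For Theorem~\ref{thm:disc}, the error of each very rare bucket is cancelled by slowly shifting a more frequent one. For the constant $3$ in Theorem~\ref{thm:main}, the frequent letters are handled separately, by the golden rotation or by the finite-alphabet theorem of \cite{FHV}.

\subsubsection*{Theorem~\ref{thm:lower}}
With ratio below $3$, letters of probability $1/2,1/4,\ldots,2^{-k}$ are forced to be almost periodic, and they leave no freedom to the rarer letters. For the other two parts we show that $K$ letters with well separated frequencies cannot cancel one another, so their number in a sliding window fluctuates by $\sqrt K$. The remaining letters must absorb this fluctuation. A comparison of sliding windows also underlies the Pinwheel lower bound in \cite{Fet}.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:disc}}

Put $\kappa=0.35$. When we count points in a real interval, the interval has the form $(t,t']$ and the points are counted with multiplicity. The following lemma is proved in Section~\ref{sec:key}.

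\begin{lemma}\label{lem:key}
Let $K\ge1$, let $p_1,\ldots,p_n\in[1/2,1]$, and put $\rho=\sum p_i$. There are increasing real sequences $(x_{i,m})_{m\in\Z}$, for $1\le i\le n$, such that
\begin{enumerate}
\item $x_{i,m+1}-x_{i,m}=1/p_i+O(1/K)$,
\item $x_{i,m}=m/p_i+O(1)$, and
\item every interval of length $\ell\ge1/K$ contains $\rho\ell+O(\sqrt K\min(1,\ell)^\kappa)$ of the points $x_{i,m}$.
\end{enumerate}
\end{lemma}

The constants do not depend on $n$. Both theorems will follow from the next proposition.

\begin{proposition}\label{prop:main}
There is an absolute $K_0$ with the following property. For every $K\in[K_0,\infty]$ and every distribution $\p$ on a countable alphabet $\Sigma$, there is $s\in\Sigma^\Z$ such that for each $\sigma$:
\begin{enumerate}
\item every gap of $\sigma$ is $\dfrac1{p_\sigma}\big(1+O(p_\sigma^{2/3}+1/K)\big)$;
\item the number of $\sigma$'s in any $\ell$ consecutive positions is $p_\sigma\ell+O(1+p_\sigma\ell^{1/3})$ if $K=\infty$, and $p_\sigma\ell+O(\sqrt K\log K)$ if $K<\infty$.
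\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: points and masses.}
For $j\ge0$ let $b_j=2^j$, and let bucket $j$ consist of the letters with $1/(2b_j)<p_\sigma\le1/b_j$. Each bucket is finite, and we ignore the empty ones. Let $\rho_j$ be the total probability of bucket $j$, and put
\[
K_j=\min(b_j^{2/3},K),\qquad J_j=b_j/K_j\ge b_j^{1/3}.
\]
Apply Lemma~\ref{lem:key} with parameter $K_j$ to the numbers $b_jp_\sigma$, and stretch the line by $b_j$. The letters of the bucket receive points with
\begin{equation}\label{eq:points}
x_{\sigma,m+1}-x_{\sigma,m}=1/p_\sigma+O(J_j),\qquad x_{\sigma,m}=m/p_\sigma+O(b_j).
\end{equation}

Give each point $x$ of bucket $j$ a unit mass, spread uniformly over $[x,x+J_j]$. Write the distribution function of the total mass of the bucket as $\rho_jt+E_j(t)$, with $E_j(0)=0$. Then, for all $t$ and all $\ell>0$,
\begin{equation}\label{eq:E}
E_j(t+\ell)-E_j(t)=O\big(\sqrt{K_j}\min(1,\ell/b_j)^\kappa\big),\qquad E_j'=O(K_j^{3/2}/b_j).
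\end{equation}
Indeed, the mass of an interval is an average of the numbers of points in its translates, so Lemma~\ref{lem:key}(3) gives the first bound for $\ell\ge J_j$. The density of the mass at $t$ is $1/J_j$ times the number of points in $(t-J_j,t]$. Thus $E_j'=O(\sqrt{K_j}(J_j/b_j)^\kappa/J_j)$, which gives the second bound, and also the first for $\ell<J_j$.

\medskip
\emph{Step 2: shifting the buckets.}
If $K=\infty$, put $\tau_j=0$ for all $j$ and call every bucket \emph{free}.

Suppose $K<\infty$. Call bucket $j$ \emph{slow} if $b_j\ge K^{3/2}$. For slow $j$, let $a(j)$ be the largest slow $a$ with $b_a\le b_j/K^3$, if there is one. Call a bucket free if it is not slow or $a(j)$ does not exist. Two slow buckets with the same value of $a(\cdot)$, or with no value, have $b_j$'s within a factor $K^3$. So each fibre of $a(\cdot)$ has $O(\log K)$ members, and there are $O(\log K)$ free slow buckets.

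We claim that there are $(1/K)$-Lipschitz functions $\tau_j$ with
\begin{equation}\label{eq:shift}
\rho_a\tau_a(t)=\sum_{j:\,a(j)=a}E_j\big(t-\tau_j(t)\big)\qquad\text{for all }a .
\end{equation}
Suppose the $\tau_j$ on the right are $(1/K)$-Lipschitz. By \eqref{eq:E} and $\rho_a\ge1/(2b_a)$, the function $\tau_a$ defined by \eqref{eq:shift} has Lipschitz constant
\[
O\Big(b_a\sum_{b_j\ge K^3b_a}K^{3/2}/b_j\Big)=O(K^{-3/2}),
\]
which is at most $1/K$ if $K_0$ is large. It also satisfies
\begin{equation}\label{eq:tau}
\rho_a|\tau_a|=O(\sqrt K\log K).
\end{equation}
Set $\tau_j=0$ for $j>M$ and define the other $\tau_j$ downwards by \eqref{eq:shift}. As $M\to\infty$, the Arzel\`a--Ascoli theorem gives a subsequential limit, which solves \eqref{eq:shift}. Note that $\tau_j=0$ unless $j$ is slow.

In both cases put $\phi_j(t)=t-\tau_j(t)$, and move the points and masses of bucket $j$ by $\phi_j^{-1}$. Call the new points $y_{\sigma,m}$. They still satisfy the first estimate in \eqref{eq:points}, because $J_j=b_j/K$ in slow buckets. The mass of a point $y$ now lies in $[y,y+2J_j]$, and the distribution function of the bucket is $\rho_jt-\rho_j\tau_j(t)+E_j(\phi_j(t))$.

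Let $U$ be the distribution function of the mass of all buckets. On a bounded interval the increments of the functions $E_j\circ\phi_j$ are absolutely summable, by \eqref{eq:E}. So \eqref{eq:shift} cancels all but the free buckets:
\[
U(t+\ell)-U(t)=\ell+\sum_{j\text{ free}}\big(E_j(\phi_j(t+\ell))-E_j(\phi_j(t))\big).
\]
Since $\kappa>1/3$, we have $\sum_jb_j^{1/3}\min(1,\ell/b_j)^\kappa=O(\ell^{1/3})$. If $K<\infty$, we also have $\sum_{j\text{ free}}\sqrt{K_j}=O(\sqrt K\log K)$. Therefore
\begin{equation}\label{eq:U}
U(t+\ell)-U(t)=\ell+O\big(\min(\ell^{1/3},\sqrt K\log K)\big).
\end{equation}
In particular $U$ is continuous and maps $\R$ onto $\R$.

\medskip
\emph{Step 3: matching points to positions.}
For a point $y$ and an integer $k$, let $w(y,k)$ be the part of the mass of $y$ that lies in $U^{-1}((k-1,k])$. All row and column sums of $w$ equal $1$. It is known that such a matrix has a bijection in its support \cite{Isb}, and we recall the argument.

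For each $k$ keep finitely many $y$ with $w(y,k)>0$, of total weight more than $1-2^{-|k|-2}$. Any $r$ integers then keep weight more than $r-1$, hence at least $r$ points. Hall's theorem for infinite families of finite sets \cite{Hal} gives an injection from integers to points. Each point has finitely many neighbors, so there is likewise an injection from points to integers. The Cantor--Bernstein construction combines the two into a bijection $y\mapsto k(y)$ with $w(y,k(y))>0$.

Write the letter of $y$ in position $k(y)$. This defines $s$. For $y$ in bucket $j$, \eqref{eq:U} gives
\begin{equation}\label{eq:slot}
k(y)=U(y)+O(J_j).
\end{equation}

\medskip
\emph{Step 4: the estimates.}
Let $\sigma$ lie in bucket $j$. By \eqref{eq:points}, \eqref{eq:U} and \eqref{eq:slot},
\[
k(y_{\sigma,m+1})-k(y_{\sigma,m})=1/p_\sigma+O(J_j).
\]
If all these differences are positive, they are the gaps of $\sigma$. If not, then $1/p_\sigma=O(J_j)$ and every gap is $O(J_j)$, so the gaps satisfy the same estimate. This proves (1).

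Write $\ell$ consecutive positions as $\Z\cap(U(t),U(t')]$, with $U(t')-U(t)=\ell$. By \eqref{eq:U} and \eqref{eq:slot}, the points of $\sigma$ matched to these positions are those in $(t,t']$, apart from points within $O(J_j)$ of $t$ or $t'$. By \eqref{eq:points} their number is
\[
p_\sigma(t'-t)+O(1+p_\sigma\sup|\tau_j|).
\]
Now (2) follows from \eqref{eq:U}, \eqref{eq:tau} and $p_\sigma\le\rho_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Apply Proposition~\ref{prop:main} with $K=c(D/\log D)^2$, and restrict $s$ to $\N$. For $c$ small and $D$ large, $K\ge K_0$ and the discrepancy is at most $D$. If the relative error in part (1) is at most $\eta\le1/2$, then $\QR(s,\sigma)\le1+4\eta$. For the other letters, since $K$ is large, $p_\sigma$ is bounded below by an absolute constant. Their gaps are $O(1)$, so $\QR(s,\sigma)=O(p_\sigma^{2/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
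Let $\delta>0$ be a constant to be chosen. Call $\sigma$ \emph{heavy} if $p_\sigma>\delta$ and \emph{light} otherwise, and let $T$ be the total probability of the light letters. We construct $s$ with $d_s=\p$ such that the heavy letters have $\QR(s,\sigma)\le3$, and every gap of a light letter is within $C_0p_\sigma^{-1/3}$ of $1/p_\sigma$. Here $C_0$ will not depend on $\delta$.

This suffices. Take $\delta=(2C_0)^{-3/2}$. A light letter has relative error $\eta=C_0p_\sigma^{2/3}\le1/2$, and $(1+\eta)/(1-\eta)\le\min(3,1+4\eta)$. For a heavy letter, $3\le1+4C_0p_\sigma^{2/3}$.

\medskip
\emph{Case (I): $T\ge1/4$.}
We start from the golden rotation, as in \cite{KST}. Let $\alpha=(\sqrt5-1)/2$. Cut $\R/\Z$ into half-open arcs, one of length $p_\sigma$ for each heavy letter and one of length $T$. Position $k$ belongs to the arc containing $k\alpha$.

Let $F_1=F_2=1,F_3,\ldots$ be the Fibonacci numbers. Recall that $F_r\alpha\equiv(-1)^{r+1}\alpha^r\pmod 1$, and that $k\alpha$ is at distance at least $\alpha^{r-1}$ from $\Z$ for $0<k<F_r$. Suppose $\alpha^r<p_\sigma\le\alpha^{r-1}$. Then every gap of $\sigma$ is at least $F_r$. Steps of $F_{r+1}$ and $F_{r+2}$ move a point in opposite directions, by amounts that add up to $\alpha^r$, so one of them returns to the arc. Hence every gap is at most $F_{r+2}\le3F_r$.

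Any $\ell$ consecutive positions visit the last arc $T\ell+O(\log2\ell)$ times \cite[Chapter~2, \S3]{KN}. So $g$ consecutive gaps between these visits have total length $g/T+O(\log2g)$. Fill the visits, in order, with the sequence that Proposition~\ref{prop:main} gives for $K=\infty$ and the light probabilities $p_\sigma/T$. A gap $g=T/p_\sigma+O(p_\sigma^{-1/3})$ in that sequence becomes a gap $1/p_\sigma+O(p_\sigma^{-1/3})$. All densities are correct.

\medskip
\emph{Case (II): $T<1/4$.}
By \cite[Theorem~1.2]{FHV}, every distribution on a finite alphabet is the density of a sequence $z$ with $\QR(z)\le2$. Take such a $z$ for the heavy probabilities $p_\sigma/(1-T)$.

Give each light letter probability $2p_\sigma/(1-T)$, and give a new blank letter the remaining probability, which exceeds $1/3$. Let $u$ be the sequence that Proposition~\ref{prop:main} gives for this distribution and $K=\infty$. Obtain $s$ by erasing the blanks from
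\[
z_1z_2u_1\,z_3z_4u_2\,z_5z_6u_3\cdots .
\]
By part (2) of the proposition applied to the blank, any $g$ consecutive triples leave $2g/(1-T)+O(g^{1/3})$ letters. Hence $d_s=\p$. Moreover, a gap $g=(1-T)/(2p_\sigma)+O(p_\sigma^{-1/3})$ of a light letter in $u$ becomes a gap $1/p_\sigma+O(p_\sigma^{-1/3})$ in $s$.

A heavy letter has all its gaps in $z$ in some range $[m,2m]$. At most $m$ letters are inserted into each of them, so its gaps in $s$ lie in $[m,3m]$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Increasing $K$ to a large enough integer changes only the implied constants, so we assume that $K$ is one. A \emph{phase} is a piecewise linear increasing bijection $\Phi\colon\R\to\R$, and its \emph{points} are the $t$ with $\Phi(t)\in\Z$.

\subsection{Bundles}

\begin{definition}[Bundles]
A finite list of positive reals with sum $\xi$ is a \emph{bundle} if $\Z$ can be partitioned into residue classes, one for each entry $q$, with modulus $\xi/q$. Its \emph{size} is the number of entries.
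\end{definition}

A single number is a bundle. The union of $h$ bundles with equal sums is a bundle, since we can carry out the $r$-th partition inside the class $r$ modulo $h$. We say that a list \emph{yields} a bundle if the bundle is obtained from a sublist by moving each entry by at most $1/K$.

\begin{proposition}\label{prop:bundle}
Consider a list of $\nu$ numbers in $[1/4,2]$.
\begin{enumerate}
\item If $\nu>(17K)^2$, it yields a bundle with sum $4K$.
\item If $2\le Q\le K^{1/3}$ and $\nu\ge C_1KQ(\log Q)^3$, it yields a bundle of size at least $\max\{Q^4,\ c_1\nu Q^3/(K(\log Q)^3)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An entry $f$ is within $1/K$ of $4K/h$, where $h=\lceil4K/f\rceil\le17K$. Some value $h$ occurs at least $h$ times, and $h$ copies of $4K/h$ form a bundle.

(2) Let $\mathcal H$ be the set of products of three primes from $[Q,2Q]$, and fix a factorization $h=h_1h_2h_3$ of each member. By Chebyshev's estimates, $|\mathcal H|\ge c(Q/\log Q)^3$.

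Choose $\xi$ uniformly in $[0,17Q^3]$. Say that an entry $f$ is \emph{caught} if $|\xi-fh|\le Q^3/(10K)$ for some $h\in\mathcal H$. For fixed $f$ these intervals are disjoint and lie in $[0,17Q^3]$, so $f$ is caught with probability $|\mathcal H|/(85K)$. Fix $\xi$ that catches at least $\nu|\mathcal H|/(85K)$ entries. This is at least $96Q^4$ if $C_1$ is large. Move each caught entry to $\xi/h$, which is within $1/K$ of it, and label it $(h_1,h_2,h_3)$.

Now group in three rounds, discarding incomplete groups each time.
\begin{itemize}
\item Entries labelled $(h_1,h_2,h_3)$ are grouped $h_3$ at a time, into bundles with sum $\xi/(h_1h_2)$ and label $(h_1,h_2)$.
\item Bundles labelled $(h_1,h_2)$ are grouped $h_2$ at a time, into bundles with sum $\xi/h_1$ and label $h_1$.
\item Bundles labelled $h_1$ are grouped $h_1$ at a time, into bundles with sum $\xi$.
\end{itemize}
In round $r$ there are at most $(2Q)^{4-r}$ labels, and each loses at most $(2Q)^r$ entries. So at most $48Q^4$ entries are discarded, and at least half of the caught entries survive. They lie in bundles with sum $\xi$, whose union is a bundle.
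\end{proof}

Cut $[1/2,1]$ into $K$ equal \emph{cells}. An index $i$ belongs to the cell containing $p_i$.

\begin{proposition}\label{prop:freq}
There are $q_1,\ldots,q_n\in[1/4,2]$ with the following properties.
\begin{enumerate}
\item In each cell, $\sum q_i=\sum p_i$. If a cell with midpoint $\mu$ has at least two indices, each of them satisfies $1/K\le|q_i-\mu|\le3/K$.
\item The list $q_1,\ldots,q_n$ is partitioned into bundles, of which $O((\log K)^4)$ are called exceptional. The others have size $O(K^2)$, and for each $H\ge1$ at most $C_2KH^{-5/7}$ of them have size in $[H,2H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose the $q_i$ one bundle at a time. Consider a cell with midpoint $\mu$ in which $m$ values are still to be chosen, and write the sum that these values must have as $m\mu+E$. We maintain $|E|\le m/K$, which holds at the start.

The cell offers $\lfloor m/4\rfloor$ copies of $\mu+2/K$ if $E\ge0$, and of $\mu-2/K$ otherwise. We apply Proposition~\ref{prop:bundle} to the list of all offers, and adopt the entries of the resulting bundle as values $q_i$ in their cells. Suppose a cell with $E\ge0$ contributes $r\le m/4$ entries. Each exceeds $\mu$ by an amount in $[1/K,3/K]$, so the new $E$ lies between $-3r/K$ and $(m-r)/K$. As $3r\le m-r$, the invariant is kept. The case $E<0$ is symmetric.

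Let $\nu$ be the current number of offers, and $M$ the total number of values still to be chosen. Then $M\le4\nu+4K$. While $\nu>(17K)^2$, use part (1) of the proposition. The bundles so obtained have equal sums, and we unite them into one exceptional bundle. From now on $M=O(K^2)$.

Choose $C_3\ge1$ with $C_1Q(\log Q)^3\le C_3Q^{8/7}$ for all $Q\ge2$. While $\nu>4C_3K$, use part (2) with
\[
Q=\min\big\{K^{1/3},\ (\nu/C_3K)^{7/8}\big\}.
\]
A step with $Q=K^{1/3}$ reduces $M$ by a fraction at least $c/(\log K)^3$. There are thus $O((\log K)^4)$ such steps, and we call their bundles exceptional. Any other step gives a bundle of size at least $(\nu/C_3K)^{7/2}$. So a bundle of size less than $2H$ can come from such a step only when $M=O(KH^{2/7})$. Hence $O(KH^{-5/7})$ of these bundles have size in $[H,2H)$.

In the end $M=O(K)$, and each remaining value forms a bundle of size one. A cell with a single index takes $q_i=p_i$. Every other nonempty cell still has $m\ge2$. If $E\ge0$, take $\lceil m/2\rceil$ deviations from $\mu$ in $[1/K,3/K]$ and $\lfloor m/2\rfloor$ in $[-3/K,-1/K]$. Their sum can be any number in $[0,m/K]$, and we make it $E$. The case $E<0$ is again symmetric.
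\end{proof}

\subsection{Balancing the Phases}

We use the following form of \cite[Theorem~4]{LM}, obtained by letting its approximation parameter tend to zero.

\begin{lemma}[Lovett--Meka]\label{lem:LM}
Let $v_1,\ldots,v_m\in\R^r$ and $x_0\in[-1,1]^r$, and let $\lambda_1,\ldots,\lambda_m\ge0$ satisfy $\sum_k\exp(-\lambda_k^2/16)\le r/16$. There is $x\in[-1,1]^r$, with at least $r/2$ coordinates equal to $\pm1$, such that $|\langle x-x_0,v_k\rangle|\le\lambda_k\|v_k\|_2$ for all $k$.
\end{lemma}

\begin{proposition}\label{prop:phase}
Let $1\le N\le K$ and $\xi_1,\ldots,\xi_N\in[1,16]$, and put $B=\sqrt{N\log(2K/N)}$. There are piecewise linear $\theta_i\colon\R\to[-1,1]$ with $|\theta_i'|\le2/K$ such that, in every interval of length $\ell$, the total number of points of the phases $\xi_it+\theta_i(t)$ is
\[
\ell\sum_i\xi_i+O\big(B\min(1,\ell)^{0.45}+K^{1/8}\big).
\]
\end{proposition}

\begin{proof}
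If $N<2K^{1/8}$, take $\theta_i=0$. Otherwise let $\ell_0\le1$ be the power of two with $K^{1/8}\le N\ell_0<2K^{1/8}$.

For $j\in\Z$, let $\beta_j$ equal $1$ on $[jK,(j+1)K]$, vanish at distance $K/4$ or more from this interval, and be linear in between. The supports of two such functions with indices of the same parity are at least $K/2$ apart. For a large integer $L$ and signs $\chi_{i,j,l}=\pm1$, put
\begin{align*}
\theta_i(t)&=\sum_j\beta_j(t)\sum_{l=1}^L2^{-l-1}\chi_{i,j,l},\\
G_i(t)&=\lfloor\xi_it+\theta_i(t)\rfloor-\xi_it+\tfrac12 .
\end{align*}
The bounds on $\theta_i$ hold for all choices of signs. The increment of $\sum G_i$ over an interval is the counting error that we must bound.

We fix the signs in $2L$ stages. For $l=L,L-1,\ldots,1$, we first fix the $\chi_{i,j,l}$ with $j$ even, and then those with $j$ odd. At any moment, let $g_i$ be the expectation of $G_i$ when the unfixed signs are independent and uniform. If no sign with last index less than $l$ has been fixed, then
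\begin{equation}\label{eq:amp}
|g_i(t)|\le3\cdot2^{-l}\qquad\text{for all }t .
\end{equation}
To see this, choose $j$ with $\beta_j(t)=1$. The sum $V=\sum_{l'<l}2^{-l'-1}\chi_{i,j,l'}$ is uniform on $2^{l-1}$ points with spacing $2^{1-l}$, placed symmetrically about $0$. By Hermite's identity, $\mathbb E\lfloor x+V\rfloor$ is within $2^{-l}$ of $x-\frac12$ for every $x$. The variable $\theta_i(t)-V$ is independent of $V$, and its mean is at most $2\cdot2^{-l}$ in absolute value. This gives \eqref{eq:amp}.

A \emph{test} is a functional $\Lambda$ of one of two kinds. It is either the increment over a dyadic interval of length $\ell\in[\ell_0,1]$, or the value at an integer, to which we assign length $\ell=1$. We show that, for an absolute $C_4$, at all stages and for all tests,
\begin{equation}\label{eq:test}
\Big|\Lambda\Big(\sum_ig_i\Big)\Big|\le C_4B\ell^{0.45}.
\end{equation}
Whatever the value of $C_4$, the right side is at most $N\ell$ once $K$ is large, because
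\[
\frac{N\ell}{B\ell^{0.45}}=\frac{(N\ell)^{0.55}}{N^{0.05}\sqrt{\log(2K/N)}}\ge\frac{K^{0.018}}{\sqrt{\log2K}} .
\]
Before the first stage, the left side of \eqref{eq:test} is at most $B\ell^{0.45}$ if $L$ is large, by \eqref{eq:amp}.

Consider a stage with last index $l$, and assume \eqref{eq:test} so far. Each test is affected by at most one $j$ of the current parity, so we may treat each $j$ separately. Let $g_i^\pm$ be the result of setting $\chi_{i,j,l}=\pm1$, and let $f_i=(g_i^+-g_i^-)/2$. Fixing this sign adds $\chi_{i,j,l}f_i$ to $g_i$. For a test $\Lambda$ let $v_\Lambda=(\Lambda f_i)_{i\le N}$. Then
\begin{equation}\label{eq:norms}
\|v_\Lambda\|_\infty\le6\cdot2^{-l},\qquad\|v_\Lambda\|_1\le17N\ell .
\end{equation}
The first bound follows from \eqref{eq:amp}, and so does the second for a value at an integer. For an interval, the two numbers $\Lambda g_i^\pm+\xi_i\ell$ are expected numbers of points, hence nonnegative, and their average is $\Lambda g_i+\xi_i\ell$. So $|\Lambda f_i|\le\Lambda g_i+\xi_i\ell$, and summing over $i$ gives at most $N\ell+16N\ell$.

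Start from $0\in[-1,1]^N$, and apply Lemma~\ref{lem:LM} repeatedly to the coordinates that are not yet $\pm1$. When $r$ of them remain, use the threshold $12\sqrt{\log(2K/r\ell)}$ for tests of length $\ell$. At most $6K/\ell$ such tests have $v_\Lambda\ne0$, and
\[
\sum_{\ell=1,\frac12,\frac14,\ldots}\frac{6K}{\ell}\Big(\frac{r\ell}{2K}\Big)^9\le\frac r{16},
\]
so the lemma applies. By \eqref{eq:norms}, the restriction of $v_\Lambda$ to these $r$ coordinates has squared norm $O(2^{-l}\min(r,N\ell))$. Since $\min(r,N\ell)\le N(r/N)^{0.05}\ell^{0.95}$, this application changes the test by
\[
O\Big(2^{-l/2}\sqrt{\min(r,N\ell)\log(2K/r\ell)}\Big)=O\big(2^{-l/2}B\,(r/N)^{0.02}\ell^{0.45}\big).
\]
The number $r$ at least halves each time, so the whole stage changes the test by $O(2^{-l/2}B\ell^{0.45})$. The constant here does not involve $C_4$. Summing over the stages proves \eqref{eq:test}. After the last stage, $g_i=G_i$.

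An interval of length $\ell\le1$ is a disjoint union of dyadic intervals with lengths in $[\ell_0,\ell]$, at most two of each length, and at most two end pieces. Each end piece lies in a dyadic interval of length $\ell_0$, so it has $O(N\ell_0)$ points and contributes $O(K^{1/8})$ to the error. The other pieces contribute $O(B\ell^{0.45})$. A longer interval is cut at its first and last integers, and the middle part is controlled by the values at those integers.
\end{proof}

\subsection{Exchanges}

Let $A$ and $A'$ be continuous functions on an interval, and suppose $A(t)-A'(t)=k\in\Z$. An \emph{exchange} at $t$ replaces $A$ by $A'+k$ and $A'$ by $A-k$ from time $t$ on. It preserves continuity, the sum of the two functions, and the multiset of their values modulo one at every time.

\begin{proposition}\label{prop:exchange}
Let $A_1,\ldots,A_m$ be continuous on $[t_0,t_1]$, with increments $d_1,\ldots,d_m$. Let $\Delta_1,\ldots,\Delta_m$ be reals with $\sum\Delta_i=\sum d_i$. Suppose that each $d_i$ is either at least $\max_k\Delta_k+1$ or at most $\min_k\Delta_k-1$. Then finitely many exchanges make the increment of each $A_i$ differ from $\Delta_i$ by at most $2$.
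\end{proposition}

\begin{proof}
First take two functions $A,A'$ with increments $d,d'$. The difference $A-A'$ passes through every integer between its end values. So one exchange can give $A'$ any increment between $d$ and $d'$ in a certain class modulo one. With at most one exchange, we can therefore bring the increment of $A'$ within $1$ of any number between $d$ and $d'$.

We finish the functions one at a time. At each moment one index $i$ is \emph{current}, and the unfinished indices other than $i$ are untouched. We keep a number $z$, within $1$ of the increment of $A_i$, such that
\[
z-\Delta_i+\sum_{k\text{ untouched}}(d_k-\Delta_k)=0 .
\]
Start with $i=1$ and $z=d_1$. Suppose an untouched index remains, and $z\ge\Delta_i$; the other case is symmetric. Some untouched $k$ has $d_k\le\Delta_k$, and so $d_k\le\Delta_i-1$. The number $z'=z+d_k-\Delta_i$ lies in $[d_k,z-1]$, hence between the increments of $A_k$ and $A_i$. Bring the increment of $A_k$ within $1$ of $z'$. The increment of $A_i$ is then within $2$ of $\Delta_i$. Finish $i$, and make $k$ current with the number $z'$. For the last index, $z=\Delta_i$.
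\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Take the numbers $q_i$ and the bundles of Proposition~\ref{prop:freq}. We give each bundle, with sum $\xi$, a phase $\xi t+\theta(t)$. For exceptional bundles take $\theta=0$.

For $H=1,2,4,\ldots$, consider the $N_H$ other bundles of size in $[H,2H)$. Their sums lie in $[H/4,4H]$. If $N_H>0$, rescale time by $H/4$ and apply Proposition~\ref{prop:phase} with $C_2K$ in place of $K$. Since $N_H\le C_2KH^{-5/7}$, the corresponding $B$ is $O(\sqrt KH^{-0.353})$. Also $\min(1,H\ell)^{0.45}\le H^\kappa\min(1,\ell)^\kappa$. There are $O(\log K)$ values of $H$. So the points of all the bundles, in an interval of length $\ell$, number
\[
\rho\ell+O\Big(\sqrt K\min(1,\ell)^\kappa\sum_HH^{-0.003}+K^{1/8}\log K+(\log K)^4\Big).
\]
The sum over powers of two converges. The last two terms are $O(K^{0.15})$, and $K^{0.15}\le\sqrt K\min(1,\ell)^\kappa$ for $\ell\ge1/K$. Thus these points satisfy (3). It remains to distribute them among the indices.

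Suppose the entry $q_i$ of a bundle has the residue class $r$ modulo $h=\xi/q_i$, with $0\le r<h$. Put $\Phi_i(t)=(\xi t+\theta(t)-r)/h$. The points of the $\Phi_i$ partition the points of the bundles, and
\[
|\Phi_i(t)-q_it|\le1,\qquad\Phi_i'=q_i+O(1/K).
\]

In a cell with one index, put $\Psi_i=\Phi_i$. Now fix a cell with at least two indices, and let $\bar e(t)\in[-1,1]$ be the average of $\Phi_i(t)-q_it$ over its indices. Starting from the $\Phi_i$, we use exchanges to construct phases $\Psi_i$ with
\begin{equation}\label{eq:lag}
|\Psi_i(t)-p_it|\le3\qquad\text{for all }t\in10K\Z .
\end{equation}
This holds at $t=0$. Suppose it holds at $t_0$, and let $t_1=t_0+10K$. Before any new exchange, each $\Psi_i$ continues on $[t_0,t_1]$ as an integer translate of some $\Phi_k$ of the cell, so its increment is within $2$ of $10Kq_k$. Set
\[
\Delta_i=p_it_1+\bar e(t_1)-\Psi_i(t_0),
\]
which is within $4$ of $10Kp_i$. These targets have the same sum as the increments, because $\sum\Psi_i=\sum\Phi_i$ and $\sum p_i=\sum q_i$. Each $q_k$ lies above all the $p_i$ of the cell, or below all of them, by at least $3/(4K)$. Since $7.5-2-4>1$, Proposition~\ref{prop:exchange} applies and gives \eqref{eq:lag} at $t_1$. Negative times are treated in the same way, with time reversed.

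Each $\Psi_i$ is made of translates of pieces of the $\Phi_k$ in its cell, so $\Psi_i'=p_i+O(1/K)$. With \eqref{eq:lag}, this gives $\Psi_i(t)=p_it+O(1)$ for all $t$. Hence $x_{i,m}=\Psi_i^{-1}(m)$ satisfies (1) and (2). Exchanges do not change the multiset of points, so (3) still holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

\subsection{The Constant $3$}

\begin{proof}[Proof of part (1)]
Choose $k$ with $2^{-k}<\eps$, and let
\[
\p=\big(2^{-1},\,2^{-2},\,\ldots,\,2^{-k},\ \tfrac23\,2^{-k},\ \tfrac13\,2^{-k}\big).
\]
Suppose $d_s=\p$ and $\QR(s)<3$, so that all gaps are bounded. Let $R_i$ be the set of positions not occupied by the letters $1,\ldots,i$. By ``almost all'' gaps we mean all but $o(N)$ of those in $[1,N]$.

We show by induction on $i\le k$ that almost all gaps of $R_i$ equal $2^i$. This is clear for $i=0$. If it holds for $i$, then almost all gaps of the letter $i+1$ are made of gaps of $R_i$ of length $2^i$. Call these gaps regular; their lengths are multiples of $2^i$.

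Let $i<k$. If the letter $i+1$ has a gap equal to $2^i$, then it has none of length $3\cdot2^i$ or more, and all regular gaps are at most $2^{i+1}$. Otherwise all regular gaps are at least $2^{i+1}$. The mean gap is exactly $2^{i+1}$, so in either case almost all gaps equal $2^{i+1}$. Thus the letter $i+1$ takes alternate elements of $R_i$, with $o(N)$ exceptions, and the claim follows for $i+1$.

Finally, the letter $k+1$ has mean gap $\frac32\cdot2^k$, and almost all of its gaps are multiples of $2^k$. So it has a gap equal to $2^k$ and a gap of at least $2^{k+1}$.
\end{proof}

\subsection{Separated Frequencies}

For positive integers $K\le n$, put
\[
\xi_j=\frac1{3n}+\frac{j-1/2}{6nK}\qquad(1\le j\le K).
\]
Then $1/3<n\xi_j<1/2$, and $W_0:=n\sum\xi_j=5K/12$.

\begin{lemma}\label{lem:fluct}
There is $c_0>0$ with the following property. Suppose that the letters $j=1,\ldots,K$ of a sequence $s$ have densities $\xi_j$, and that $\QR(s,j)\le1+c_0/K$ for each of them. Let $W(t)$ be the number of their occurrences in $(t,t+n]$. Then
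\[
\limsup_{t\to\infty}|W(t)-W_0|\ge\sqrt K/32 .
\]
\end{lemma}

\begin{proof}
Put $\eta=c_0/K$ and $e(x)=\exp(2\pi ix)$. Let $\Phi_j$ take the value $m$ at the $m$-th occurrence of $j$, and be linear in between. All the $\Phi_j$ are defined beyond some $t_0$, and $\Phi_j'=\xi_j+u_j$ with $|u_j|\le\eta/n$.

Write $\langle f,g\rangle$ for the limit of $\frac1T\int_{t_0}^Tf\bar g$. The limit is taken along a sequence $T\to\infty$ for which the finitely many averages below all converge. We will use that the derivative of a bounded Lipschitz function has average zero.

Let $w_j$ be the $1$-periodic indicator function of $[1-n\xi_j,1)$. The letter $j$ occurs $\lfloor\Phi_j(t+n)\rfloor-\lfloor\Phi_j(t)\rfloor\in\{0,1\}$ times in $(t,t+n]$. This number equals $w_j(\Phi_j(t))$, except on a set of times of upper density $O(\eta)$. Write
\[
w_j(x)-n\xi_j=c_je(x)+r_j(x),\qquad\hat r_j(1)=0 .
\]
Here $|c_j|=\sin(\pi n\xi_j)/\pi\in[1/4,1/3]$ and $|r_j|\le2$. Put $z_j=c_je(\Phi_j)$ and $F=\sum_jz_j$.

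We first show that, for all $j$ and $k$,
\begin{equation}\label{eq:nonres}
\langle r_j(\Phi_j),e(\Phi_k)\rangle=O(\eta).
\end{equation}
Let $\lambda=\xi_k/\xi_j\in[2/3,3/2]$ and
\[
R(x)=\sum_{h\ne1}\frac{\hat r_j(h)}{2\pi i(h-\lambda)}\,e(hx).
\]
Since $|h-\lambda|\ge1/2$ for $h\ne1$, the Cauchy--Schwarz inequality gives $R=O(1)$. Also $R'=r_j+2\pi i\lambda R=O(1)$. So the bounded function $R(\Phi_j)e(-\Phi_k)$ has derivative $\xi_jr_j(\Phi_j)e(-\Phi_k)+O(\eta/n)$, and averaging proves \eqref{eq:nonres}. As $|F|\le K$, it follows that
\begin{equation}\label{eq:WF}
\langle W-W_0,F\rangle=\langle F,F\rangle+O(K^2\eta).
\end{equation}

Next, for $j\ne k$, the derivative of $z_j\bar z_k$ is $2\pi i(\xi_j-\xi_k+u_j-u_k)z_j\bar z_k$. Averaging gives
\[
\langle z_j,z_k\rangle=-\frac{6nK}{j-k}\big(\langle u_jz_j,z_k\rangle-\langle z_j,u_kz_k\rangle\big).
\]
Hilbert's inequality \cite{MV} states that $|\sum_{j\ne k}x_j\bar y_k/(j-k)|\le\pi\|x\|_2\|y\|_2$. Applied at each time $t$, it shows that $\sum_{j\ne k}\langle z_j,z_k\rangle=O(K^2\eta)$. Therefore
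\[
\langle F,F\rangle=\sum_j|c_j|^2+O(c_0K).
\]
For $c_0$ small, this and \eqref{eq:WF} give $\langle F,F\rangle\le K$ and $|\langle W-W_0,F\rangle|\ge K/32$. The lemma follows by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $m$ be a multiple of $6$ with $m^{-3}<\eps$, and put $K=m^2$ and $n=m^3$. Take $K$ letters with probabilities $\xi_j$, and $n-W_0$ further letters with probability $1/n$ each. All probabilities are at most $1/n$.

Let $\eta=\min(c_0,1/64)/K$, and suppose $d_s=\p$ and $\QR(s)\le1+\eta$. Far enough along $s$, any $n+\lfloor\eta n\rfloor$ consecutive positions contain each of the further letters, and any $n-\lfloor\eta n\rfloor$ contain each at most once. Hence $|W(t)-W_0|\le\eta n\le\sqrt K/64$ for large $t$, which contradicts Lemma~\ref{lem:fluct}. So some letter has $\QR(s,\sigma)>1+\eta\ge1+cp_\sigma^{2/3}$.
\end{proof}

\begin{proof}[Proof of part (3)]
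Let $K=\lfloor(64D)^2\rfloor+1$, and let $n>\max(K,1/\eps)$. Take $K$ letters with probabilities $\xi_j<\eps$, and one more letter with probability $1-W_0/n$. If $s$ has discrepancy at most $D$, then counting the last letter gives $|W(t)-W_0|\le2D<\sqrt K/32$. By Lemma~\ref{lem:fluct}, some $j\le K$ has $\QR(s,j)>1+c_0/K\ge1+c/D^2$.
\end{proof}

\end{document}
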